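\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\F}{\mathbb F}
\newcommand{\oram}{r_{odd}}
\DeclareMathOperator{\val}{val}

\title{Odd Ramsey numbers of Hamilton cycles and spanning graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{odd Ramsey number} $\oram(G,H)$ is the smallest number of colors in an edge-coloring of $G$ under which no copy of $H$ uses every color an even number of times. We determine it exactly for Hamilton cycles in complete and complete bipartite graphs: $\oram(K_n,C_n)=\min_t(2^t+\lceil n/2^t\rceil)-1$ for all large even $n$, and $\oram(K_{n,n},C_{2n})=\lceil(1+\sqrt{8n-7})/2\rceil$ for all large $n$. The first formula closes the gap of a factor of three left in \cite{BDLPham}, and shows that $\oram(K_n,C_n)/\sqrt n$ has no limit. We also find the order of magnitude of the odd Ramsey number of every regular spanning graph of bounded degree.
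\end{abstract}

\section{Introduction}

In the generalized Ramsey problem of Erd\H{o}s and Gy\'arf\'as \cite{EG}, the edges of a host graph $G$ must be colored so that all copies of a graph $H$ receive many colors. Alon \cite{Alon} proposed a parity condition instead. Call a subgraph of an edge-colored graph \emph{bad} if it contains an even number of edges of each color. The \emph{odd Ramsey number} $\oram(G,H)$ is the least number of colors in an edge-coloring of $G$ with no bad copy of $H$. One color suffices when $e(H)$ is odd, so only graphs with an even number of edges are of interest.

Alon's motivation came from \emph{graph-codes}, which are families of graphs on $[n]$ in which no two members have a copy of $H$ as their symmetric difference. Colorings with few colors and no bad copy of $H$ give dense graph-codes \cite{Alon,Versteegen}. His question of whether graph-codes have density $o(1)$ for each fixed $H$ with $e(H)$ even is not settled here.

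For fixed cliques, Zhang \cite{Zhang} recently showed that $\oram(K_n,K_p)=n^{o(1)}$. Polynomial lower bounds for fixed complete bipartite graphs appear in \cite{BDLPbip,DW}. Sharp results are much rarer. Bennett, Heath, and Zerbib \cite{BHZ} found the asymptotics of $\oram(K_{n,n},C_4)$. Crawford, Heath, Henderschedt, Schwieder, and Zerbib \cite{CHHSZ} extended this to $\oram(K_{n,n},K_{2,t})=\frac nt+o(n)$ and to a hypergraph version.

The case of spanning $H$ was taken up by Boyadzhiyska, Das, Lesgourgues, and Petrova, first for complete bipartite graphs \cite{BDLPbip} and then for Hamilton cycles \cite{BDLPham}. For even $n$ they proved
\[
\Big(\frac{\sqrt2}{2}+o(1)\Big)\sqrt n\le \oram(K_n,C_n)\le\frac{3\sqrt2}{2}\sqrt n .
\]
In this paper we solve the Hamilton cycle problem exactly for large $n$, both in $K_n$ and in the host graph $K_{n,n}$ of \cite{BHZ,CHHSZ}.

\begin{theorem}\label{thm:complete}
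For every sufficiently large even $n$, we have
\[
\oram(K_n,C_n)=\min_{t\ge1}\Big(2^t+\Big\lceil\frac n{2^t}\Big\rceil\Big)-1,
\]
where $t$ ranges over the integers.
\end{theorem}

In particular, over even $n$ the ratio $\oram(K_n,C_n)/\sqrt n$ has lower limit $2$ and upper limit $3\sqrt2/2$. In the bipartite host the answer has a different form.

\begin{theorem}\label{thm:bipartite}
For every sufficiently large $n$, we have
\[
\oram(K_{n,n},C_{2n})=\Big\lceil\frac{1+\sqrt{8n-7}}2\Big\rceil .
\]
\end{theorem}

We prove both formulas for every $2$-regular spanning subgraph that has a component with at least five vertices. Our next theorem shows that most other sparse spanning graphs need far more colors.

\begin{theorem}\label{thm:linear}
For every $\Delta\ge2$ and $\varepsilon>0$ there is $c>0$ such that the following holds. Let $H$ be an $n$-vertex graph with $e(H)$ even and all degrees between $1$ and $\Delta$. If at least $\varepsilon n$ vertices have even degree and at least $\varepsilon n$ vertices have degree different from $2$, then
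\[
cn\le\oram(K_n,H)\le n .
\]
\end{theorem}

\begin{corollary}\label{cor:regular}
Fix $d\ge1$, and let $H$ be any $d$-regular graph on $n$ vertices with $e(H)$ even. Then
\[
\oram(K_n,H)=\begin{cases}2&\text{if $d$ is odd},\\ \Theta(\sqrt n)&\text{if $d=2$},\\ \Theta(n)&\text{if $d\ge4$ is even}.\end{cases}
\]
\end{corollary}

Finally, allowing the cycle to miss a single vertex already changes the exponent.

\begin{theorem}\label{thm:near}
For odd $n$, we have $\oram(K_n,C_{n-1})=\Theta(n^{2/3})$.
\end{theorem}

The coloring for the upper bound in Theorem \ref{thm:complete} is that of \cite{BDLPham}, and our contribution is the matching lower bound. All of our lower bounds rest on one tool, the \emph{Switching Lemma}. Roughly, it says that after deleting $O(r)$ vertices, every $r$-coloring has the form $uv\mapsto f(u)+f(v)$, up to errors that can be repaired by vertex-disjoint local changes. The idea of repairing parities with switches comes from \cite{BDLPham}, where a switch is used to merge two colors. We pass instead to a quotient of $\F_2^r$, which makes sumset estimates available.

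Section \ref{sec:method} contains the Switching Lemma. Theorems \ref{thm:complete}, \ref{thm:bipartite}, \ref{thm:linear}, and \ref{thm:near} are proved in Sections \ref{sec:complete}, \ref{sec:bipartite}, \ref{sec:linear}, and \ref{sec:near}, respectively, and Corollary \ref{cor:regular} is deduced at the end of Section \ref{sec:linear}.

\section{The Switching Lemma}\label{sec:method}

Throughout this section $G$ is $K_n$ or $K_{n,n}$, and its edges are colored from $[r]$. Not all colors need to be used. If $\omega$ maps $E(G)$ to an $\F_2$-vector space and $J$ is a subgraph of $G$, we write $\omega(J)=\sum_{e\in E(J)}\omega(e)$.

\begin{definition}
For $j\ge3$, a \emph{$j$-switch} is a copy of $K_{2,j}$ in $G$. Its two vertices of degree $j$ are its \emph{centers}, and the others are its \emph{leaves}. A subgraph $J$ \emph{carries} a switch with centers $a,b$ if $N_J(a)$ and $N_J(b)$ partition the set of leaves. It carries a family of switches if it carries each member.
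\end{definition}

If $J$ carries a switch $S$, then $J\triangle S$ is obtained from $J$ by exchanging the two centers, so it is isomorphic to $J$. Moreover, $J\triangle S$ still carries every switch that is carried by $J$ and vertex-disjoint from $S$.

\begin{lemma}[Switching Lemma]\label{lem:switch}
Let $j\ge3$ and $n\ge20(j+2)r$. There exist a partition $V(G)=U\cup Z$ with $|Z|\le10(j+2)r$, families $\cF_1,\dots,\cF_5$ of $j$-switches in $G[U]$, an $\F_2$-vector space $Q$, and maps $\omega\colon E(G)\to Q$ and $f\colon U\to Q$ such that:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} each $\cF_i$ has at most $r$ members, and all switches in the five families are pairwise vertex-disjoint;
\item\label{S2} $\omega(e)$ depends only on the color of $e$;
\item\label{S3} $\omega(uv)=f(u)+f(v)$ for every edge $uv$ of $G[U]$;
\item\label{S4} $\omega(S)=0$ for every $j$-switch $S$ in $G[U]$;
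\item\label{S5} if a subgraph $J$ with $e(J)$ even carries some $\cF_i$ and $\omega(J)=0$, then $G$ contains a bad copy of $J$.
\end{enumerate}
\end{lemma}

\subsection{Proving the Switching Lemma}

We begin with a statement about vector-labeled hypergraphs. Its proof combines Haxell's alternating-tree argument \cite{Haxell} with basis exchange. Related matroid versions of Hall's theorem were proved topologically by Aharoni and Berger \cite{AB}.

\begin{lemma}\label{lem:span}
Consider a finite collection of \emph{items}, each having a nonempty set of at most $k$ vertices and a label $\lambda(S)$ in a vector space of dimension $\rho$. There exist a set $Z$ of at most $2k\rho$ vertices and a family $\cR$ of pairwise disjoint items avoiding $Z$, such that the labels of $\cR$ form a basis for the span of the labels of all items avoiding $Z$.
\end{lemma}

\begin{proof}
A \emph{packing} is a family of pairwise disjoint items with linearly independent labels. Take a packing $\cF$ of maximum size and a sequence of items $S_1,\dots,S_p$ with $p\ge0$. Let $\cY_i$ be the set of members of $\cF$ that meet $S_i$, and let $\cR_i=\cF\setminus(\cY_1\cup\dots\cup\cY_{i-1})$. Call $(\cF;S_1,\dots,S_p)$ a \emph{configuration} if, for every $i$,
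\begin{enumerate}[label=(\alph*)]
\item $S_i$ is disjoint from $S_l$ and from every member of $\cY_l$, for all $l<i$;
\item $\lambda(S_i)$ is not in the span of the labels of $\cR_i$.
\end{enumerate}
By (a), the sets $\cY_i$ are disjoint and there are finitely many configurations. Choose one for which the sequence $(|\cY_1|,\dots,|\cY_p|,\infty)$ is lexicographically least.

Suppose that $\cY_i=\emptyset$ for some $i$. Since $\cF$ has maximum size, $\lambda(S_i)$ is a linear combination of the labels of $\cF$. By (b), this combination uses some $T\in\cY_l$ with $l<i$. Choose $T$ with $l$ as small as possible. Then $\cF'=(\cF\setminus\{T\})\cup\{S_i\}$ is a packing of maximum size. Passing from $\cF$ to $\cF'$ leaves $\cY_1,\dots,\cY_{l-1}$ unchanged and removes $T$ from $\cY_l$. For $h\le l$, it replaces $T$ by $S_i$ in $\cR_h$. This preserves the span of the labels of $\cR_h$, because the combination uses $T$ and only involves members of $\cR_l\subseteq\cR_h$. Thus $(\cF';S_1,\dots,S_l)$ is a configuration with a smaller sequence, a contradiction.

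Hence $p\le\sum_i|\cY_i|\le\rho$. Let $Z$ consist of the vertices of the $S_i$ and of the members of the $\cY_i$, and let $\cR=\cR_{p+1}$. Then $|Z|\le2k\rho$ and the members of $\cR$ avoid $Z$. If some item avoiding $Z$ had its label outside the span of the labels of $\cR$, we could append it as $S_{p+1}$ and again obtain a smaller sequence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:switch}]
Let $w(e)\in\F_2^r$ be the unit vector indexed by the color of $e$, so that $J$ is bad exactly when $w(J)=0$. For each $j$-switch $S$ and each $i\in[5]$, form an item with vertex set $V(S)$ whose label is $w(S)$, placed in the $i$th summand of $(\F_2^r)^5$. Apply Lemma \ref{lem:span} to obtain $Z$ and $\cR$. Put $U=V(G)\setminus Z$, and split $\cR$ into $\cF_1,\dots,\cF_5$ according to $i$. Let $W$ be the span of the vectors $w(S)$ over all $j$-switches in $G[U]$. For each $i$, the vectors $w(S)$ with $S\in\cF_i$ form a basis of $W$, so \ref{S1} holds.

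Let $Q=\F_2^r/W$, and let $\bar w$ be the image of $w$ in $Q$. Every $4$-cycle in $G[U]$ is the symmetric difference of two $j$-switches in $G[U]$ with the same centers and $j-1$ common leaves. So $\bar w$ vanishes on all $4$-cycles in $G[U]$.

If $G=K_n$, it follows that two triangles in $U$ sharing an edge have the same value of $\bar w$. Hence all triangles in $U$ have a common value $\gamma$. Set $\omega(e)=\bar w(e)+\gamma$, so that $\omega$ vanishes on triangles in $U$. Fix $u_0\in U$, and put $f(u_0)=0$ and $f(u)=\omega(u_0u)$ for $u\ne u_0$.

If $G=K_{n,n}$ has parts $X$ and $Y$, set $\omega=\bar w$. Fix $x_0\in U\cap X$ and $y_0\in U\cap Y$, and put $f(x)=\omega(xy_0)$ for $x\in U\cap X$ and $f(y)=\omega(x_0y)+\omega(x_0y_0)$ for $y\in U\cap Y$.

In both cases \ref{S2} and \ref{S3} hold, and $\omega(J)=\bar w(J)$ whenever $e(J)$ is even. This gives \ref{S4}. If $J$ is as in \ref{S5}, then $w(J)\in W$, so $w(J)=w(S_1)+\dots+w(S_p)$ for some distinct $S_1,\dots,S_p\in\cF_i$. Then $J\triangle S_1\triangle\cdots\triangle S_p$ is a bad copy of $J$.
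\end{proof}

Whenever we apply the lemma, we write $A=\{\omega(e):e\in E(G)\}$, so $|A|\le r$, and we let $Z^*$ be the set of vertices of the switches in $\cF_1,\dots,\cF_5$. Adding a constant to $f$ preserves \ref{S3}. When $G=K_n$, property \ref{S3} also gives $|f(U)|\le r+1$. For $z\in Z$ and a neighbor $u\in U$ of $z$, define
\[
g_z(u)=\omega(zu)+f(u).
\]

We build copies of a spanning graph $H$ by \emph{placing stars}, as follows. Suppose we are given vertex-disjoint stars in $G$. For each star choose a vertex of $H$ whose degree is the number of leaves, on the same side as the center if $G=K_{n,n}$. If the chosen vertices are pairwise at distance at least $3$ in $H$, then their closed neighborhoods are disjoint. So $G$ has a copy of $H$ in which the edges at each center are exactly those of its star. The vertices can be chosen greedily, since each choice excludes at most $\Delta(H)^2+1$ vertices. To make the copy carry a switch, we divide the leaves of the switch between its two centers and place the two resulting stars.

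\subsection{Links and rigid vertices}\label{sec:links}

For $2$-regular graphs we use Lemma \ref{lem:switch} with $j=4$, so that $|Z|\le60r$ and $|Z^*|\le30r$.

\begin{definition}
A \emph{link} is a path $P$ with ends $u,u'\in U$ and with one, two, or three interior vertices, all in $Z$. Its \emph{value} is $\val(P)=\omega(P)+f(u)+f(u')$. A link of the form $uzu'$ is a \emph{short link through $z$}; its value is $g_z(u)+g_z(u')$.
\end{definition}

Let $J$ be a $2$-regular subgraph whose edges meeting $Z$ are exactly the edges of a family $\cP$ of vertex-disjoint links. The vertices of odd degree in $J-Z$ are the ends of the links, so \ref{S3} gives
\begin{equation}\label{eq:value}
\omega(J)=\sum_{P\in\cP}\val(P).
\end{equation}

Call $z\in Z$ \emph{flexible} if there are $200r$ short links through $z$ of value $0$ with pairwise disjoint pairs of ends. Otherwise call $z$ \emph{rigid}. If $z$ is rigid, then deleting the ends of a maximal such family removes fewer than $400r$ vertices and makes $g_z$ injective. Hence:
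\begin{enumerate}[label=(R)]
\item\label{R} If $z$ is rigid and $T$ is any set of at most $150r$ vertices, then $g_z$ takes at least $n-610r$ values on the neighbors of $z$ in $U\setminus T$.
\end{enumerate}

\begin{lemma}\label{lem:complete}
Let $n$ be large, let $r\le3\sqrt n$, and let $H$ be a $2$-regular spanning subgraph of $G$ with $e(H)$ even. Let $\cP$ be a family of vertex-disjoint links that covers all rigid vertices, covers at most four vertices of $Z^*$, and has total value $0$. Suppose that all links in $\cP$ are short, or that $|\cP|=1$ and $H$ has a component with at least five vertices. Then $G$ contains a bad copy of $H$.
\end{lemma}

\begin{proof}
Some $\cF_i$ is vertex-disjoint from $\cP$. Every vertex of $Z$ not covered by $\cP$ is flexible. For each such vertex in turn, add a short link of value $0$ through it that avoids $\cF_i$ and all earlier links. This is possible because at most $2|Z|+6r<200r$ vertices of $U$ are ever in use.

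If there is a link that is not short, map onto it a path of the same length in a component of $H$ with at least five vertices, respecting the sides if $G=K_{n,n}$. Split each switch of $\cF_i$ into two stars with two leaves. Place these stars and the short links, using vertices of $H$ at distance at least $2$ from that path, if there is one. There is room, as there are only $O(\sqrt n)$ stars. The resulting copy $J$ of $H$ carries $\cF_i$, and $\omega(J)=0$ by \eqref{eq:value}. Now apply \ref{S5}.
\end{proof}

Taking $\cP=\emptyset$, we see that a coloring with no bad copy of $H$ has a rigid vertex.

\section{Proof of Theorem \ref{thm:complete}}\label{sec:complete}

Let $n$ be even, and let $H$ be a $2$-regular graph on $n$ vertices.

We first recall the coloring from \cite{BDLPham}. Fix $t\ge1$ and a vertex $z$, and let $s=\lceil n/2^t\rceil$. Label the other vertices by distinct pairs $(a,i)\in\F_2^t\times\{0,\dots,s-1\}$. The colors are the elements of $\F_2^t$ and $s-1$ further colors $c_1,\dots,c_{s-1}$, and we write $c_0$ for the zero vector. Color the edge between $(a,i)$ and $(a',i')$ by $a+a'$, and the edge between $z$ and $(a,i)$ by $c_i$. In a bad copy of $H$, the two edges at $z$ have the same color, so the neighbors of $z$ are $(a,i)$ and $(a',i)$ with $a\ne a'$. The remaining edges then also form a bad graph. But their colors sum to $a+a'\neq0$, a contradiction. This proves the upper bound.

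For the lower bound we use two classical results on a finite nonempty subset $F$ of an abelian group (see \cite[Chapters 5 and 6]{TV}). \emph{Pl\"unnecke's inequality} says that $|F+F|\le K|F|$ implies $|F+F+F|\le K^3|F|$. \emph{Kneser's theorem} says that $|F+F|\ge2|F+P|-|P|$, where $P=\{x:x+F+F=F+F\}$. The latter has the following well-known consequences.

\begin{lemma}\label{lem:kneser}
Let $F$ be a finite nonempty subset of an $\F_2$-vector space, and let $q$ be the least power of $2$ with $q\ge|F|$. Then $|F+F|\ge q$. If $|F+F|<\frac32|F|$, then $F+F$ is a subspace and $F$ lies in one of its cosets.
\end{lemma}

\begin{proof}
The set $F+F$ is a union of cosets of the subspace $P$, so the first statement is clear if $|P|\ge q$. Otherwise $|P|$ divides both $q/2$ and $|F+P|$. Then $|F+P|\ge q/2+|P|$, and Kneser's theorem gives $|F+F|>q$. If $F$ meets two cosets of $P$, then Kneser's theorem gives $|F+F|\ge\frac32|F|$. If it meets only one, then $F+F=P$.
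\end{proof}

Now let $n$ be large, and assume that $H$ has a component with at least five vertices. Let $r=\min_{t\ge1}(2^t+\lceil n/2^t\rceil)-2$, and suppose for contradiction that some $r$-coloring of $K_n$ has no bad copy of $H$. For every $q=2^t$ with $t\ge1$ we have $r+1-q<n/q$. Since $q$ and $n$ are even, this gives
\begin{equation}\label{eq:r}
q(r+1-q)\le n-2 .
\end{equation}
We also have $2\sqrt n-2\le r\le3\sqrt{n/2}$, so $n\ge\frac29r^2$.

We use the notation of Section \ref{sec:links}, and all implicit constants are absolute. Fix a rigid vertex $z$. Put $F=f(U)$, $D=F+F$, $k=|F|$, and $m=|D|$.

\subsection{The structure of the coloring on $U$}

\begin{claim}\label{cl:subspace}
The set $D$ is a subspace contained in $A$, the set $F$ lies in a coset of $D$, and $r/5\le k\le m\le r$.
\end{claim}

\begin{proof}
Since $|U|>r+1\ge k$, two vertices of $U$ have the same value of $f$. Together with \ref{S3} this gives $D\subseteq A$, so $k\le m\le r$. Since $g_z(U)\subseteq A+F$, property \ref{R} gives $rk\ge|A+F|\ge n-O(r)$. Hence $k\ge r/5$, and Pl\"unnecke's inequality gives $|D+F|\le125r$. It follows that
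\[
k(r-m)\ge|(A\setminus D)+F|\ge n-O(r).
\]
In particular, $r-m\ge r/5$.

Let $q$ be the least power of $2$ with $q\ge k$. By Lemma \ref{lem:kneser}, $k\le q\le m$. Using \eqref{eq:r}, we obtain
\[
\frac r5(m-k)\le(q-k)(r-m)+q(m-q)=q(r-q)-k(r-m)\le O(r).
\]
Thus $m=k+O(1)<\frac32k$, and the second part of Lemma \ref{lem:kneser} finishes the proof.
\end{proof}

After adding a constant to $f$, we may assume that $F\subseteq D$. This does not change the value of any link. Let $B=A+D$, so that $g_y(U)\subseteq B$ for all $y\in Z$. Since $D\subseteq A$, the set $B$ is a union of at most $r+1-m$ cosets of $D$. As $m$ is a power of $2$, property \ref{R} and \eqref{eq:r} give
\begin{equation}\label{eq:B}
n-O(r)\le|B|\le m(r+1-m)\le n-2 .
\end{equation}
So $B$ consists of $\Theta(r)$ cosets of size $\Theta(r)$. By \ref{R} and \eqref{eq:B}, if $y$ is rigid and $|T|\le150r$, then $g_y(U\setminus T)$ misses only $O(r)$ elements of $B$. Therefore:
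\begin{enumerate}[label=(F)]
\item\label{F} If $y$ is rigid and $|T|\le150r$, then $g_y(U\setminus T)$ contains at least three quarters of each coset of $D$ in $B$, apart from $O(1)$ exceptional cosets.
\end{enumerate}

\subsection{The vertices of $Z$}

\begin{claim}\label{cl:unique}
The vertex $z$ is the only rigid vertex.
\end{claim}

\begin{proof}
Suppose there are at least two. Since $|D|\ge4$, we can assign a nonzero $h_y\in D$ to each rigid vertex $y$ so that $\sum_yh_y=0$. Consider the rigid vertices $y$ one at a time. Let $T$ consist of $Z^*$ and the ends of the links chosen so far, so $|T|\le150r$. By \ref{F}, the set $g_y(U\setminus T)$ contains more than half of some coset of $D$, and hence two elements with sum $h_y$. This gives a short link through $y$ of value $h_y$ that avoids $T$. Lemma \ref{lem:complete}, applied to these links, yields a bad copy of $H$.
\end{proof}

\begin{claim}\label{cl:ordinary}
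For every $y\in Z\setminus\{z\}$, the function $g_y$ takes some value $a_y\in D$ at least twice.
\end{claim}

\begin{proof}
Call a coset of $D$ in $B$ \emph{full} if $g_z(U)$ contains at least three quarters of it. By \ref{F}, all but $O(1)$ of these cosets are full.

Suppose that $g_y(u)\ne g_y(u')$, and that these two values either lie in the same coset or both lie in full cosets. Let $h=g_y(u)+g_y(u')$. In either case there is a coset $C$ such that $C$ and $C+h$ are both full. At least $m/2$ elements $a\in C$ then satisfy $a,a+h\in g_z(U)$, and we may choose one with $a,a+h\notin\{g_z(u),g_z(u')\}$. This gives a short link through $z$ of value $h$ that is disjoint from the link $uyu'$, which also has value $h$. The two links contain four vertices of $U$, so Claim \ref{cl:unique} and Lemma \ref{lem:complete} yield a bad copy of $H$, a contradiction.

Thus $g_y$ takes at most one value in each coset, and at most one value in the union of the full cosets. So it takes $O(1)$ values in total. Choose $k$ vertices of $U$ with distinct values of $f$. On $\Omega(r)$ of them, $g_y$ takes a common value $a_y$. For these vertices $u$, the elements $\omega(yu)=a_y+f(u)$ are distinct members of $A\cap(a_y+D)$. If $a_y\notin D$, then $B$ consists of at most $r+1-m-\Omega(r)$ cosets. Then $|B|\le n-\Omega(r^2)$, contradicting \eqref{eq:B}.
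\end{proof}

Extend $f$ by setting $f(y)=a_y$ for $y\in Z\setminus\{z\}$. Now $\omega(zv)+f(v)\in B$ for each of the $n-1$ vertices $v\ne z$. By \eqref{eq:B}, there are distinct $v,v'$ with
\begin{equation}\label{eq:collision}
\omega(zv)+f(v)=\omega(zv')+f(v').
\end{equation}
Start with the path $vzv'$. If $v\in Z$, extend the path by a new vertex $u\in U$ with $\omega(uv)=f(u)+f(v)$, and then do the same for $v'$. Claim \ref{cl:ordinary} provides two choices each time, so the vertices can be kept distinct. The result is a link containing $z$, and its value is $0$ by \eqref{eq:collision}. By Claim \ref{cl:unique} and Lemma \ref{lem:complete}, there is a bad copy of $H$. This contradiction proves Theorem \ref{thm:complete}.

\section{Proof of Theorem \ref{thm:bipartite}}\label{sec:bipartite}

Let $K_{n,n}$ have parts $X$ and $Y$, and let $H$ be a $2$-regular spanning subgraph. The number in the theorem is the least $r$ with $\binom r2+1\ge n$.

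We begin with the upper bound. Suppose $\binom r2+1\ge n$, and fix $z\in X$. Label the vertices of $Y$ by distinct pairs $(i,j)$, where $1\le i<j\le r$ or $i=j=1$. At the vertex $(i,j)$, give the edge to $z$ color $i$ and all other edges color $j$. Let $e_1,\dots,e_r$ be the unit vectors of $\F_2^r$. In a copy of $H$, every vertex of $Y$ not adjacent to $z$ has two edges of the same color. So if $(i,j)$ and $(i',j')$ are the neighbors of $z$, then the vector of color parities is $e_i+e_j+e_{i'}+e_{j'}\ne0$. Thus no copy is bad.

For the lower bound, let $n$ be large and assume that $H$ has a component with at least five vertices. Let $r$ be the largest integer with $\binom r2+1<n$, and suppose that some $r$-coloring has no bad copy of $H$. Since $r\le3\sqrt n$, Section \ref{sec:links} applies, and by symmetry we may assume that there is a rigid vertex $z\in X$.

Put $F_X=f(U\cap X)$ and $F_Y=f(U\cap Y)$, so that $F_X+F_Y\subseteq A$. After adding a constant to $f$, we may assume that $0\in F_X$. Then $F_Y\subseteq A$.

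\begin{claim}\label{cl:FX}
We have $F_X=\{0\}$.
\end{claim}

\begin{proof}
The function $g_z$ takes values in $A+F_Y$, so \ref{R} gives
\begin{equation}\label{eq:AF}
\binom r2-O(r)\le|A+F_Y|\le1+\binom{|A|}2-\binom{|A\setminus F_Y|}2 .
\end{equation}
Hence $|A\setminus F_Y|=O(\sqrt r)$. Suppose that $F_X$ contains some $a\ne0$. Then $A'=F_Y\cup(F_Y+a)$ is a subset of $A$, and it is a union of at most $r/2$ cosets of $\{0,a\}$. So $|A'+A'|\le r^2/4+2$, and
\[
|A+F_Y|\le|A'+A'|+r|A\setminus F_Y|\le r^2/4+O(r^{3/2}).
\]
This contradicts \eqref{eq:AF}.
\end{proof}

By Claim \ref{cl:FX}, for each $y\in Z\cap Y$ the function $g_y$ takes values in $A$. So $y$ is flexible by \ref{R}, and $g_y$ takes some value $a_y\in A$ at least twice.

\begin{claim}\label{cl:unique2}
The vertex $z$ is the only rigid vertex.
\end{claim}

\begin{proof}
All rigid vertices lie in $X$. If there are at least two, split them into groups of size $2$ or $3$. It suffices to show that for each group $z_1,\dots,z_p$ and each set $T$ with $|T|\le150r$, there are disjoint short links through $z_1,\dots,z_p$ with ends outside $T$ and total value $0$. We can then treat the groups one at a time, as in Claim \ref{cl:unique}, and apply Lemma \ref{lem:complete}.

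For $i\in[p]$, let $\Gamma_i$ be the graph on $A$ whose edges are the two-element sets $\{\omega(z_iu),f(u)\}$ with $u\in(U\cap Y)\setminus T$. For each edge $ab$ of $\Gamma_i$, fix a vertex $u_i(ab)$ giving rise to it. The map $u_i$ is injective, and $g_{z_i}(u_i(ab))=a+b$.

By \ref{R}, each $\Gamma_i$ has at least $\binom r2-O(r)$ edges. As $|A|\le r$, so does their intersection, which therefore contains a clique on eight vertices $a_1,\dots,a_8$ by Tur\'an's theorem. Let $i^+$ denote the cyclic successor of $i$ in $[p]$. For each $b\in\{a_4,\dots,a_8\}$, the vertices $u_i(a_ib)$ and $u_i(a_{i^+}b)$ are the ends of a short link through $z_i$ of value $a_i+a_{i^+}$. For fixed $i$ these five pairs of ends are disjoint. So we can choose one link for each $i$ greedily, keeping them disjoint. Their values sum to $0$.
\end{proof}

Extend $f$ by setting $f(y)=a_y$ for $y\in Z\cap Y$. Then $\omega(zv)+f(v)\in A+A$ for every $v\in Y$. Since $|A+A|\le\binom r2+1<n$, two distinct vertices $v,v'\in Y$ satisfy \eqref{eq:collision}. As at the end of Section \ref{sec:complete}, the path $vzv'$ extends to a link of value $0$. Claim \ref{cl:unique2} and Lemma \ref{lem:complete} now give a bad copy of $H$. This contradiction proves Theorem \ref{thm:bipartite}.

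\section{Proof of Theorem \ref{thm:linear}}\label{sec:linear}

For the upper bound, give the $n-1$ edges at one vertex distinct colors, and use one more color on all other edges. As $H$ has no isolated vertices, every copy of $H$ uses some color exactly once.

For the lower bound, let $c$ be sufficiently small in terms of $\Delta$ and $\varepsilon$, and consider an $r$-coloring of $K_n$ with $1\le r\le cn$. In this section implicit constants depend only on $\Delta$. We find a bad copy of $H$ in each of two cases.

\subsection{Many vertices of odd degree}

Suppose that at least $\varepsilon n/(4\Delta)$ vertices of $H$ have odd degree. Choose an even $d\ge2$ and an odd $d'$, each of which is the degree of at least $\varepsilon n/(4\Delta^2)$ vertices. Apply Lemma \ref{lem:switch} with $j=d+d'$. Since $j$ is odd, \ref{S3} shows that a switch $S$ in $U$ with centers $a,b$ has $\omega(S)=f(a)+f(b)$. By \ref{S4}, the function $f$ is constant. So $\omega$ vanishes on every edge inside $U$.

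For each $z\in Z$, choose a monochromatic star with center $z$ and $d$ leaves in $U\setminus Z^*$, so that these stars are disjoint. This can be done greedily, because $n-O(r)>dr$ vertices are always available. Split each switch of $\cF_1$ into stars with $d$ and $d'$ leaves, and place all of these $O(r)$ stars. The resulting copy $J$ of $H$ carries $\cF_1$, and $\omega(J)=0$ because $d$ is even. By \ref{S5}, there is a bad copy of $H$.

\subsection{Few vertices of odd degree}

Now suppose that fewer than $\varepsilon n/(4\Delta)$ vertices have odd degree. These vertices and their neighbors number at most $\varepsilon n/2$. So for some even $d\ge4$, there is a set $L$ of at least $\varepsilon n/(2\Delta)$ vertices of $H$ that have degree $d$ and no neighbor of odd degree. Apply Lemma \ref{lem:switch} with $j=2d$.

\begin{claim}\label{cl:star}
Let $z\in Z$, and let $U'\subseteq U$ satisfy $|U'|\ge n/2$. Then $U'$ contains a set $N$ of $d$ vertices with $\sum_{u\in N}g_z(u)=0$.
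\end{claim}

\begin{proof}
The set $U'$ contains at least $n/7$ disjoint triples, each joined to $z$ in a single color. For a pair $u,u'$ in such a triple,
\[
g_z(u)+g_z(u')=f(u)+f(u')=\omega(uu')\in A .
\]
Call this the value of the pair. Call an element of $A$ \emph{rare} if fewer than $d$ triples contain a pair with that value. At most $dr<n/7$ triples contain a pair of rare value. So there is a triple whose pairs have values $h_1,h_2,h_3$, none of them rare. Note that $h_1+h_2+h_3=0$.

If $d/2$ is even, take $d/2$ pairs of value $h_1$. If $d/2$ is odd, then $d/2\ge3$, and we take $d/2-2$ pairs of value $h_1$ and one pair of each of the values $h_2$ and $h_3$. In both cases the pairs can be taken from different triples, and their union is the required set $N$.
\end{proof}

By Claim \ref{cl:star}, we can greedily choose disjoint $d$-sets $N_z\subseteq U\setminus Z^*$, for $z\in Z$, with $\sum_{u\in N_z}g_z(u)=0$. Split each switch of $\cF_1$ into two stars with $d$ leaves. Place these stars and the stars from $z$ to $N_z$, using vertices of $L$ as centers.

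No vertex of odd degree in $H$ has been used so far. The number of such vertices is even and at most $n/8$. Since $|f(U)|\le r+1$, we can map them onto a union of disjoint pairs of unused vertices of $U$, with $f$ constant on each pair. Complete the embedding arbitrarily. The resulting copy $J$ carries $\cF_1$, and
\[
\omega(J)=\sum_{z\in Z}\sum_{u\in N_z}g_z(u)+\sum_{u\in U}\deg_J(u)f(u)=0 .
\]
By \ref{S5}, there is a bad copy of $H$. This proves Theorem \ref{thm:linear}.

\begin{proof}[Proof of Corollary \ref{cor:regular}]
One color is never enough, since $e(H)$ is even. If $d$ is odd, color the edges at one vertex red and all others blue; then every copy of $H$ has exactly $d$ red edges. If $d\ge4$ is even, apply Theorem \ref{thm:linear}. If $d=2$, the upper bound is the coloring at the start of Section \ref{sec:complete}. For the lower bound, a coloring with $r\le3\sqrt n$ colors and no bad copy of $H$ has a rigid vertex by Lemma \ref{lem:complete}. Then \ref{R} gives $n-610r\le|A+f(U)|\le r(r+1)$.
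\end{proof}

\section{Proof of Theorem \ref{thm:near}}\label{sec:near}

For the upper bound we adapt the coloring of Section \ref{sec:complete} to two special vertices $z_1,z_2$. Choose $t$ with $2^t=\Theta(n^{1/3})$, let $s=\lceil n/4^t\rceil$, and label the other vertices by distinct triples $(a,b,i)\in\F_2^t\times\F_2^t\times[s]$. Use four disjoint palettes, as follows.
\begin{itemize}
\item The edge between $(a,b,i)$ and $(a',b',i')$ gets color $(a+a',b+b')$ from the first.
\item The edge between $z_1$ and $(a,b,i)$ gets color $(b,i)$ from the second.
\item The edge between $z_2$ and $(a,b,i)$ gets color $(a,i)$ from the third.
\item The edge $z_1z_2$ gets a color of its own.
\end{itemize}
This uses $O(n^{2/3})$ colors. A bad cycle of length $n-1$ passes through at least one of $z_1,z_2$ and avoids the edge $z_1z_2$. If it passes through $z_1$, then the two neighbors of $z_1$ differ only in $a$. If it passes through $z_2$, then the two neighbors of $z_2$ differ only in $b$. So the colors from the first palette sum to a vector $(\alpha,\beta)$, where $\alpha\ne0$ if $z_1$ is on the cycle and $\beta\ne0$ if $z_2$ is on the cycle. This is a contradiction.

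For the lower bound, let $n$ be large and odd, and let $r\le n^{2/3}/3$. Given an $r$-coloring of $K_n$, apply Lemma \ref{lem:switch} with $j=4$. We build a family of disjoint short links that avoids $Z^*$ and has total value $0$.

Suppose that two vertices $z_1,z_2\in Z$ are not yet covered. At least $n-O(r)\ge2r^{3/2}$ vertices of $U\setminus Z^*$ are unused. Among them we can find disjoint sets $S_1,S_2$ of size $\lfloor\sqrt r\rfloor+1$ such that $S_i$ is joined to $z_i$ in a single color. Since $|S_1||S_2|>r$, two distinct edges $u_1u_2$ and $u_1'u_2'$ with $u_i,u_i'\in S_i$ have the same color. By \ref{S2} and \ref{S3},
\[
f(u_1)+f(u_1')=f(u_2)+f(u_2').
\]
Add the link $u_iz_iu_i'$ for each $i$ with $u_i\ne u_i'$. At least one link is added, and the total value remains $0$.

When the process stops, at most one vertex of $Z$ is uncovered. Delete that vertex, or delete an unused vertex of $U\setminus Z^*$ if all of $Z$ is covered. The remaining $n-1$ vertices span a cycle $J$ that contains all the links and carries $\cF_1$. By \eqref{eq:value} we have $\omega(J)=0$, so \ref{S5} gives a bad copy of $C_{n-1}$. This proves Theorem \ref{thm:near}.

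\end{document}
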